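\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}

\title{Short proofs of the local model and the intrinsic characterization
of transversely vanishing curl eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona and Kepplinger recently determined which transversely vanishing $1$-forms on a $3$-manifold are curl eigenforms for some smooth metric, and found a local model for their kernels near a zero. We give short, self-contained proofs of both theorems. Near each zero, the metric is given by a single formula in a second-order Taylor remainder, so that no formal series, Borel lemma or flat correction is needed. The local model comes from the unmodified Gray vector field, which is Lipschitz in suitable coordinates.
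\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.}
Let $M$ be an oriented $3$-manifold, not necessarily closed. A $1$-form $\alpha$ is a \emph{rotational Beltrami form} for a Riemannian metric $g$ if
\[
\star_g d\alpha=f\alpha
\]
for a nowhere-vanishing function $f$, and a \emph{curl eigenform} if moreover $f$ is constant. We add the word \emph{intrinsic} when this holds for some metric. Among forms without zeros, the intrinsic rotational Beltrami forms are the contact forms, by the correspondence of Etnyre and Ghrist \cite{EG}. Pollard and Alexander \cite{PA} considered forms with isolated zeros, and pointed out that a suitable metric on the complement of the zeros need not extend across them. Cardona and Kepplinger \cite{CK} settled the case of transverse zeros. This note reproves the two theorems stated in the introduction of their paper.

All objects are $C^\infty$ unless we say otherwise. As in \cite{CK}, we take $f>0$. Reversing the orientation of $M$ gives the statements for $f<0$, in which all $3$-forms below change sign.

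\paragraph{Near-contact forms and their local model.}
The following notion is due to Shevchishin and Smirnov \cite{SS}. We use the formulation of \cite{CK}.

\begin{defi}
A point $p$ is a \emph{near-contact singularity} of a $1$-form $\alpha$ if $\alpha$ and $d\alpha$ both vanish transversely at $p$, and the pairing
\[
B_\alpha(v,w)=\nabla_v\alpha\wedge\nabla_w d\alpha,\qquad v,w\in T_pM,
\]
satisfies $B_\alpha(v,v)>0$ for $v\ne0$. The form is \emph{near-contact} if each of its zeros is of this kind and $\alpha\wedge d\alpha>0$ at all other points.
\end{defi}

Since $d\alpha(p)=0$, the nondegenerate bilinear form $\nabla\alpha|_p$ is symmetric. Its \emph{signature} is the number of positive eigenvalues minus the number of negative ones. Put
\[
\alpha_{std}^{\pm}=\pm\,(x_1\,dx_1+x_2\,dx_2-2x_3\,dx_3+x_2x_3\,dx_1-x_1x_3\,dx_2).
\]

\begin{theorem}[{\cite[Theorem 1.2]{CK}}]\label{thm:model}
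At a near-contact singularity $p$ of $\alpha$, the signature is $\pm1$. With the matching sign, there is a bi-Lipschitz homeomorphism $\phi\colon(U,0)\to(V,p)$, between neighborhoods of $0\in\R^3$ and $p\in M$, which restricts to a diffeomorphism $U\setminus\{0\}\to V\setminus\{p\}$ and satisfies
\[
\phi^*\alpha=f\,\alpha_{std}^{\pm}\qquad\text{on }U\setminus\{0\}.
\]
Here $f$ is positive and Lipschitz on $U$, smooth off $0$, and $f(0)=1$. In particular $f-1=\OO(|x|)$.
\end{theorem}

The Lipschitz properties are a small addition to the statement in \cite{CK}. It is shown in \cite[Section 4.2]{CK} that $\phi$ cannot in general be a $C^1$ diffeomorphism.

The original proof follows Honda's treatment of near-symplectic forms \cite{Honda}; see also \cite[Section 3]{Perutz}, where the Lipschitz regularity in that setting is noted. It corrects Gray's vector field by a contact Hamiltonian, and then estimates separately the Reeb component and the component in the contact plane. We keep Moser's method, and we keep the path of forms from \cite[Section 4.1]{CK}, which first matches linear parts and then interpolates linearly. However, we match the linear parts by the choice of coordinates, so that no Hamiltonian is needed. We also write Gray's vector field as a quotient, whose numerator vanishes to order three and whose denominator is comparable to $|x|^2$. This replaces both estimates.

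\paragraph{The intrinsic characterization.}
Our main purpose is to prove the following result.

\begin{theorem}[{\cite[Theorem 1.3]{CK}}]\label{thm:main}
For a $1$-form $\alpha$ on $M$ all of whose zeros are transverse, these conditions are equivalent:
\begin{enumerate}
\item $\alpha$ is an intrinsic curl eigenform;
\item $\alpha$ is an intrinsic rotational Beltrami form;
\item $\alpha$ is near-contact, and $B_\alpha$ is symmetric at each zero.
\end{enumerate}
\end{theorem}

The difficulty lies in $(3)\Rightarrow(1)$. For a vector field $X$ dual to $d\alpha$, one must solve
\begin{equation}\label{eq:dual}
g(X,\cdot)=\alpha
\end{equation}
near a zero, with $g$ smooth, symmetric and positive definite. In \cite{CK} this is done by solving an infinite hierarchy of equations for the Taylor coefficients of $g$, summing the result with Borel's lemma, and removing the flat error by a tensor whose smoothness at the zero needs a further argument.

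Equation \eqref{eq:dual} had been studied earlier, in any dimension, by Brooks and Maas \cite{BM}. They identified the compatibility condition at the zeros. They then solved the equation for data that are analytic near the zeros, by a convergent power series, and for data of class $C^{k+1}$ with $k$ finite, with a metric of class $C^k$. Their proof also goes through a hierarchy of tensor equations. If symmetry is not required, Hadamard's lemma gives a solution at once, as in the work of Cieliebak on gradient-like vector fields \cite{Cieliebak}.

We use no hierarchy. Taking the components of $X$ as coordinates reduces \eqref{eq:dual} to a symmetric version of Hadamard's lemma, Lemma~\ref{lem:hadamard}, which has a one-line solution. The combination of indices in that solution is the classical one from the Christoffel symbols, and Brooks and Maas use it to find the first-order Taylor coefficient of the metric \cite[Section 4.2]{BM}. Our observation is that the same combination, applied to the Taylor \emph{remainder} instead of a Taylor coefficient, solves the equation exactly. The lemma is elementary and may have been noticed before, but we know of no reference for it.

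\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:gray} proves Theorem~\ref{thm:model} and, by the same argument, the Gray stability theorem of \cite{CK}. Section~\ref{sec:metric} proves Theorem~\ref{thm:main} and is independent of Section~\ref{sec:gray}. None of the proofs uses a result from the papers cited above.

\section{Near-contact forms and their dual vector fields}\label{sec:prelim}

At a zero of a section of a vector bundle, $\nabla$ denotes the derivative of the section, which does not depend on a connection. For the rank $3$ bundles considered here, the zero is transverse exactly when this derivative is an isomorphism.

Given a positive volume form $\mu$, define a vector field $X$ by $\iota_X\mu=d\alpha$. Then $X$ has the same zeros as $d\alpha$, and one vanishes transversely if and only if the other does. The identity $\beta\wedge\iota_Y\mu=\beta(Y)\mu$, valid for any covector $\beta$ and vector $Y$, gives
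\begin{equation}\label{eq:B}
\alpha\wedge d\alpha=\alpha(X)\,\mu,
\qquad
B_\alpha(v,w)=(\nabla_v\alpha)(\nabla_wX)\,\mu .
\end{equation}
In coordinates centered at a near-contact singularity we take $\mu=dx_1\wedge dx_2\wedge dx_3$, with the chart positively oriented. Multiplying the linear parts of $\alpha$ and $d\alpha$, we see that for some $c>0$ and all small $x$,
\begin{equation}\label{eq:lower}
\alpha\wedge d\alpha=B_\alpha(x,x)+\OO(|x|^3)\ \ge\ c|x|^2\mu .
\end{equation}

\section{Gray's vector field and the local model}\label{sec:gray}

\subsection{Gray's vector field as a quotient}

Throughout, $s\in[0,1]$ and a dot denotes $\partial/\partial s$. The first lemma is the standard proof of Gray's theorem \cite[Section 2.2]{Geiges}, written without the Reeb field.

\begin{lemma}\label{lem:gray}
For a path $\alpha_s$ of contact forms on a $3$-manifold, define vector fields $Z_s$ and functions $\nu_s$ by
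\begin{equation}\label{eq:Z}
\iota_{Z_s}(\alpha_s\wedge d\alpha_s)=\alpha_s\wedge\dot\alpha_s,
\qquad
\nu_s\,\alpha_s\wedge d\alpha_s=\dot\alpha_s\wedge d\alpha_s .
\end{equation}
Wherever the flow $\psi_s$ of $Z_s$ is defined, it satisfies
\begin{equation}\label{eq:f}
\psi_s^*\alpha_s=f_s\,\alpha_0,
\qquad
f_s=\exp\int_0^s\nu_\sigma\circ\psi_\sigma\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Omitting $s$, the first equation reads $\alpha(Z)\,d\alpha=\alpha\wedge(\dot\alpha+\iota_Zd\alpha)$. Wedging with $\alpha$ gives $\alpha(Z)=0$. Hence $\dot\alpha+\mathcal L_Z\alpha=\dot\alpha+\iota_Zd\alpha$, and this form is a multiple of $\alpha$. Wedging it with $d\alpha$ shows that the factor is $\nu$, because $\iota_Zd\alpha\wedge d\alpha=\frac12\iota_Z(d\alpha\wedge d\alpha)=0$. Thus $\frac{d}{ds}\psi_s^*\alpha_s=(\nu_s\circ\psi_s)\,\psi_s^*\alpha_s$, which integrates to \eqref{eq:f}.
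\end{proof}

\begin{lemma}\label{lem:lip}
Let $\alpha_s$ be a path of $1$-forms near $0\in\R^3$ such that, uniformly in $s$ and for some $c>0$,
\[
\alpha_s=\OO(|x|),\quad d\alpha_s=\OO(|x|),\quad \dot\alpha_s=\OO(|x|^2),\quad
\alpha_s\wedge d\alpha_s\ge c|x|^2\mu .
\]
Then $Z_s$ and $\nu_s$, extended by zero at the origin, are Lipschitz on a ball around $0$, uniformly in $s$.
\end{lemma}

\begin{proof}
Write $\alpha_s\wedge d\alpha_s=q_s\mu$. By \eqref{eq:Z}, the function $\nu_s$ and each component of $Z_s$ have the form $u_s/q_s$, where $u_s$ is smooth in $(s,x)$ and $u_s=\OO(|x|^3)$. Since $du_s=\OO(|x|^2)$, $dq_s=\OO(|x|)$ and $q_s\ge c|x|^2$, we have for $x\neq0$
\[
\frac{u_s}{q_s}=\OO(|x|),
\qquad
d\Big(\frac{u_s}{q_s}\Big)=\frac{du_s}{q_s}-\frac{u_s\,dq_s}{q_s^2}=\OO(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

Since $\nabla\alpha|_p$ is symmetric, there are positively oriented coordinates centered at $p$ with $\alpha=\sum_i\lambda_ix_i\,dx_i+\OO(|x|^2)$. By \eqref{eq:B}, $\lambda_i\,\partial_iX_i(0)>0$ for each $i$, whereas $\sum_i\partial_iX_i=0$ because $\iota_X\mu$ is closed. So the $\lambda_i$ do not all have the same sign, and the signature is $\pm1$. After reordering and rescaling the coordinates, and replacing $x_1$ by $-x_1$ if this is needed to restore the orientation, we have
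\[
\eta:=\alpha-\alpha_{std}^\pm=\OO(|x|^2).
\]

Put $\alpha_s=\alpha_{std}^\pm+s\eta$, so that $\dot\alpha_s=\eta$ and
\[
\alpha_s\wedge d\alpha_s=(1-s)\,\alpha_0\wedge d\alpha_0+s\,\alpha_1\wedge d\alpha_1-s(1-s)\,\eta\wedge d\eta .
\]
Here $\alpha_0\wedge d\alpha_0=(x_1^2+x_2^2+4x_3^2)\mu$, the form $\alpha_1=\alpha$ satisfies \eqref{eq:lower}, and $\eta\wedge d\eta=\OO(|x|^3)$. Hence Lemma~\ref{lem:lip} applies, and $Z_s$ and $\nu_s$ are $L$-Lipschitz on a ball $\{|x|<r\}$, for some $L$ and $r$ independent of $s$.

As $Z_s(0)=0$, the Picard--Lindel\"of theorem and Gr\"onwall's inequality show that the flow $\psi_s$ exists on $U=\{|x|<re^{-L}\}$ for all $s\in[0,1]$, fixes $0$, and satisfies
\[
e^{-L}|x-x'|\le|\psi_s(x)-\psi_s(x')|\le e^{L}|x-x'| .
\]
Thus $\phi=\psi_1$ is a bi-Lipschitz homeomorphism onto an open neighborhood $V$ of $0$. Trajectories starting in $U\setminus\{0\}$ stay in the punctured ball, where $Z_s$ and $\nu_s$ are smooth. So $\phi$ is a diffeomorphism off the origin, and Lemma~\ref{lem:gray} gives $\phi^*\alpha=f_1\alpha_{std}^\pm$ there. By \eqref{eq:f}, the function $f=f_1$ is positive, Lipschitz, smooth off the origin, and equal to $1$ at the origin.\qed

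\subsection{Gray stability}

The two lemmas also give the global result \cite[Theorem 3.1]{CK}. It is not used elsewhere in this note.

\begin{theorem}\label{thm:gray}
Let $\alpha_s$ be a path of near-contact forms on a closed manifold, with zeros $p_i(s)$. There is an isotopy of uniformly bi-Lipschitz homeomorphisms $\psi_s$, with $\psi_s(p_i(0))=p_i(s)$, which away from the $p_i(0)$ are diffeomorphisms satisfying $\psi_s^*\alpha_s=f_s\alpha_0$. The functions $f_s$ are positive, uniformly Lipschitz, equal to $1$ at the $p_i(0)$ and smooth elsewhere.
\end{theorem}

\begin{proof}
Transverse zeros move smoothly, so after pulling back by a smooth isotopy we may assume that they are fixed. In a chart at a zero, $\alpha_s=\langle A_sx,dx\rangle+\OO(|x|^2)$ with $A_s$ symmetric and invertible. Cut off the vector field $-\frac12A_s^{-1}\dot A_sx$ inside this chart. Near $0$ its flow is a linear map $P_s$ with $\dot P_s=-\frac12A_s^{-1}\dot A_sP_s$, so $P_s^TA_sP_s$ is constant. Pulling back by these flows, we may therefore assume $\dot\alpha_s=\OO(|x|^2)$ at every zero. By compactness, \eqref{eq:lower} holds uniformly in $s$. Lemma~\ref{lem:lip} now shows that $Z_s$ and $\nu_s$ are uniformly Lipschitz on $M$ and vanish at the zeros, and we conclude with Lemma~\ref{lem:gray} as before.
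\end{proof}

\begin{remark}
The statement in \cite{CK} concerns $\varphi_s=\psi_s^{-1}$, for which $\varphi_s^*\alpha_0=\alpha_s/(f_s\circ\varphi_s)$, and it includes differentiability in $s$. To check this, write $\psi_s=\theta_s\circ\chi_s$, where $\theta_s$ is the smooth isotopy and $\chi_s$ is the flow of $Z_s$. The path $s\mapsto\varphi_s(x)$ is smooth except possibly at a time $s_0$ with $x=p_i(s_0)$. There $\theta_s^{-1}(x)=t\,w(s)$ in the chart, with $t=s-s_0$ and $w$ smooth, and we need $\chi_s^{-1}(t\,w(s))/t$ to converge as $t\to0$. If $w(s_0)=0$, it tends to $0$ by the Lipschitz bound. Otherwise it converges because $w\mapsto\chi_s(tw)/t$ is the flow of $Z_s(tw)/t$, whose components $\big(t^{-3}u_s(tw)\big)/\big(t^{-2}q_s(tw)\big)$ extend smoothly to $t=0$ on $\{w\ne0\}$.
\end{remark}

\section{Intrinsic curl eigenforms}\label{sec:metric}

\subsection{A symmetric Hadamard lemma}

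\begin{lemma}\label{lem:hadamard}
Let $a$ be a smooth map from a ball centered at $0\in\R^n$ to $\R^n$, such that $a(0)=0$ and $G=Da(0)$ is symmetric. Then there is a smooth field of symmetric matrices $g$ on the ball with $g(0)=G$ and $g(y)\,y=a(y)$.
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
a_i=\sum_jG_{ij}\,y_j+\sum_{j,k}T_{ijk}\,y_jy_k,
\qquad
T_{ijk}(y)=\int_0^1(1-t)\,(\partial_j\partial_ka_i)(ty)\,dt .
\]
The functions $T_{ijk}$ are smooth and symmetric in their last two indices. Set
\begin{equation}\label{eq:formula}
g_{ij}=G_{ij}+\sum_k\big(T_{ijk}+T_{jik}-T_{kij}\big)\,y_k .
\end{equation}
This is symmetric in $i$ and $j$. In $\sum_jg_{ij}y_j$, the sums $\sum_{j,k}T_{jik}\,y_jy_k$ and $\sum_{j,k}T_{kij}\,y_jy_k$ cancel, as one sees by exchanging the names of $j$ and $k$. What remains is $a_i$.
\end{proof}

\subsection{Construction of the metric}

The next statement is the $C^\infty$ version of the existence theorem of \cite{BM}.

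\begin{prop}\label{prop:metric}
On a manifold of any dimension, let $X$ be a vector field with only transverse zeros, and let $\alpha$ be a $1$-form with $\alpha(X)>0$ wherever $X\ne0$. Suppose that at each zero of $X$ the form $\alpha$ vanishes, and that $(v,w)\mapsto(\nabla_v\alpha)(\nabla_wX)$ is symmetric and positive definite. Then $\alpha=g(X,\cdot)$ for some smooth Riemannian metric $g$.
\end{prop}

\begin{proof}
Metrics with $g(X,\cdot)=\alpha$ form a convex set at each point. Using a partition of unity, it is therefore enough to find one locally.

On $\{X\neq0\}$ the tangent bundle splits as $\R X\oplus\ker\alpha$. Declare the summands orthogonal, put $g(X,X)=\alpha(X)$, and choose any metric on $\ker\alpha$.

Near a zero $p$, choose any frame $e_1,\dots,e_n$ and write
\[
X=\sum_iy_i\,e_i,\qquad a_i=\alpha(e_i).
\]
Since the zero is transverse, $y=(y_1,\dots,y_n)$ is a chart centered at $p$, and we regard $a=(a_1,\dots,a_n)$ as a function of $y$. At $p$ we have $\nabla_{\partial/\partial y_i}X=e_i$, so
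\[
\frac{\partial a_i}{\partial y_j}(0)=(\nabla_{\partial/\partial y_j}\alpha)(\nabla_{\partial/\partial y_i}X).
\]
Thus $Da(0)$ is symmetric and positive definite. Take $(g_{ij})$ from Lemma~\ref{lem:hadamard}, and define $g$ in the frame $e_i$ by $g(e_i,e_j)=g_{ij}$. This tensor is positive definite at $p$, hence near $p$, and
\[
g(X,e_i)=\sum_jg_{ij}\,y_j=a_i=\alpha(e_i).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The implication $(1)\Rightarrow(2)$ is trivial.

\smallskip
\noindent$(2)\Rightarrow(3)$. If $d\alpha=f\star_g\alpha$ with $f>0$, then $\alpha\wedge d\alpha=f|\alpha|_g^2\vol_g$ is positive away from the zeros of $\alpha$. At a zero, $d\alpha$ vanishes and $\nabla d\alpha=f\star_g\nabla\alpha$ is an isomorphism. Moreover
\[
B_\alpha(v,w)=f\,\langle\nabla_v\alpha,\nabla_w\alpha\rangle_g\vol_g
\]
is symmetric, and it is positive definite because $\nabla\alpha$ is injective.

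\smallskip
\noindent$(3)\Rightarrow(1)$. Fix a positive volume form $\mu$ on $M$ and let $\iota_X\mu=d\alpha$. By \eqref{eq:B}, Proposition~\ref{prop:metric} applies and gives a metric with $g(X,\cdot)=\alpha$. Write $\vol_g=J\mu$, where $J>0$. Then
\[
\star_g\alpha=\iota_X\vol_g=J\,d\alpha,\qquad\text{that is,}\qquad\star_gd\alpha=J^{-1}\alpha .
\]
On $2$-forms in dimension three, $\star_{\rho^2g}=\rho^{-1}\star_g$ for every positive function $\rho$. So, for any constant $\lambda>0$, the metric $\tilde g=(\lambda J)^{-2}g$ satisfies $\star_{\tilde g}d\alpha=\lambda\alpha$.\qed

\begin{example}
For $\alpha_{std}^+$ and the standard frame we have $y=(x_1,x_2,-2x_3)$ and $a=(y_1-\frac12y_2y_3,\ y_2+\frac12y_1y_3,\ y_3)$. Formula \eqref{eq:formula} gives
\[
g=dx_1^2+dx_2^2+dx_3^2+(x_1\,dx_2-x_2\,dx_1)\,dx_3 .
\]
This is a metric on $\{x_1^2+x_2^2<4\}$, and it satisfies $g(X,\cdot)=\alpha_{std}^+$.
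\end{example}

\end{document}
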